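\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Supernilpotent varieties]{Are supernilpotent varieties nilpotent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Not always. There is a finitely based variety of $2$-supernilpotent
  algebras with a member that is not left nilpotent, and there are
  finite algebras of arbitrarily large left nilpotence class that
  generate $2$-supernilpotent varieties. These examples lie in a class
  of supernilpotent algebras for which we prove right nilpotence
  without any finiteness assumption.
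\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Supernilpotence is defined by the vanishing of one of Bulatov's higher
commutators \cite{bulatov,aichinger-mudrinski}, and nilpotence by the
vanishing of an iterated binary commutator. Kearnes and Szendrei
\cite{kearnes-szendrei} proved that
\begin{equation}\label{imp}
\textrm{supernilpotent}\quad\Longrightarrow\quad\textrm{nilpotent}
\end{equation}
for finite algebras. The binary commutator is not symmetric, so the
conclusion has two parts: left nilpotence and right nilpotence.
For infinite algebras, (\ref{imp}) was refuted by Moore and Moorhead
\cite{moore-moorhead} and by Weinell \cite{weinell}.

Each of those refutations concerns a single algebra. The
$k$-supernilpotence of a single algebra is expressed by
quasi-identities, so it need not pass to homomorphic images. For
instance, absolutely free algebras are $k$-supernilpotent for every $k$.
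It is a much stronger assumption that an entire variety is
{\bf $k$-supernilpotent}, meaning that all of its members are.

This paper shows that even the stronger assumption does not yield
(\ref{imp}). We give a $2$-supernilpotent variety, defined by finitely
many identities, in which some algebra has a congruence $\beta$ with
$[1,\beta]=\beta\neq 0$. The same construction shows that the theorem of
Kearnes and Szendrei cannot be supplied with a bound on the nilpotence
class in terms of the supernilpotence class, even for finite algebras
that generate $2$-supernilpotent varieties.

Such a bound does exist under a Maltsev condition. Aichinger and
Mudrinski \cite{aichinger-mudrinski} proved that a $k$-supernilpotent
Maltsev algebra is nilpotent of class at most $k$, and Moorhead
\cite{moorhead} extended this to Taylor algebras. Without a Taylor term,
the basic examples of $k$-supernilpotent varieties are those whose terms
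depend on at most $k$ variables. Kearnes and Kiss \cite{strnil} proved
that the finite algebras of this kind are nilpotent. It is also known
that left and right nilpotence can diverge. Right nilpotence implies
left nilpotence for finite algebras but not for infinite ones
\cite{sym}, and the left and right classes of a finite algebra do not
bound one another \cite{leftright}.

We will work with a local form of bounded essential arity. Call an
algebra \emph{$k$-separated} if any two distinct values of a polynomial
$p$ can be kept distinct by a unary polynomial $\pi$ for which $\pi p$
depends on at most $k$ variables. We first prove that every
$k$-separated algebra is $k$-supernilpotent and right nilpotent of class
at most $k$. We then give identities that force an algebra to be
$2$-separated, and build models of them in which the left central series
descends slowly or never reaches zero. Thus exactly one half of
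(\ref{imp}) survives for $2$-separated algebras.

We do not settle whether that half survives in every supernilpotent
variety. In particular, we do not know whether every supernilpotent
variety consists of solvable algebras.

Several ingredients are borrowed. Linearizing an algebra in a free
abelian group is the idea behind the linear commutator
\cite{quackenbush,twocomm} and the dimension subgroups of a group. The
use of transitive closure to make iterated commutators outlast higher
commutators is present in \cite{moore-moorhead}. Identities that recover
the factors of a product go back to J\'onsson and Tarski
\cite{jonsson-tarski}. No outside result is needed in the proofs.

\section{Supernilpotence for Varieties}\label{varieties}

We want a variety in which the higher commutator condition
\[
[1,1,1]=0
\]
holds in every algebra, although in some algebra
\[
[1,[1,\ldots,[1,1]\ldots]]\neq 0
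\]
however many $1$'s appear. We begin with the definitions.

Algebras are nonempty, and boldface lower case letters denote tuples.
If $\alpha,\beta,\delta$ are congruences of $\m A$, then
$C(\alpha,\beta;\delta)$ {\bf holds} if
\[
p(\wec a,\wec c)\equiv p(\wec a,\wec c')\pmod{\delta}
\quad\textrm{implies}\quad
p(\wec b,\wec c)\equiv p(\wec b,\wec c')\pmod{\delta}
\]
for every polynomial $p(\wec x,\wec y)$ and all
$\wec a\mathrel{\alpha}\wec b$ and $\wec c\mathrel{\beta}\wec c'$.
The least such $\delta$ is $[\alpha,\beta]$. This operation is monotone
in both arguments, and $[\alpha,\beta]\leq\beta$. Put
\[
(1]^1=[1)^1=1,\qquad (1]^{j+1}=[1,(1]^j],\qquad [1)^{j+1}=[[1)^j,1].
\]
The algebra $\m A$ is {\bf left nilpotent of class at most $k$} if
$(1]^{k+1}=0$, and {\bf right nilpotent of class at most $k$} if
$[1)^{k+1}=0$.

Let $k\geq 1$. Given tuples $\wec a_i^0,\wec a_i^1$ for $1\leq i\leq k$
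and a vertex $\varepsilon\in\{0,1\}^k$, write
$\wec a^\varepsilon=(\wec a_1^{\varepsilon_1},\ldots,\wec a_k^{\varepsilon_k})$.
The algebra $\m A$ is {\bf $k$-supernilpotent} if, for every polynomial
$p(\wec x_1,\ldots,\wec x_k,\wec y)$ and all tuples
$\wec a_i^0,\wec a_i^1,\wec c,\wec c'$ of the appropriate lengths, the
equation
\begin{equation}\label{edge}
p(\wec a^\varepsilon,\wec c)=p(\wec a^\varepsilon,\wec c')
\end{equation}
cannot fail at exactly one vertex $\varepsilon$. This is the condition
$[1,\ldots,1]=0$ with $k+1$ arguments.

\begin{df}\label{separated}
  An algebra $\m A$ is {\bf $k$-separated} if whenever
  \begin{itemize}
  \item $p(x_1,\ldots,x_n)$ is a polynomial of $\m A$, and
  \item $\wec a,\wec b\in A^n$ satisfy $p(\wec a)\neq p(\wec b)$,
  \end{itemize}
  there is a unary polynomial $\pi$ such that
  $\pi p(\wec a)\neq\pi p(\wec b)$ and $\pi p$ depends on at most $k$ of
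  the variables $x_1,\ldots,x_n$.
\end{df}

\begin{lm}\label{block}
  If
  \begin{itemize}
  \item $\m A$ is $k$-separated,
  \item $p(\wec x_1,\ldots,\wec x_k,\wec y)$ is a polynomial of $\m A$, and
  \item $p(\wec a^\varepsilon,\wec c)\neq p(\wec a^\varepsilon,\wec c')$,
  \end{itemize}
  then there are a unary polynomial $\pi$ and an index $i$ such that
  $\pi p(\wec a^\varepsilon,\wec c)\neq\pi p(\wec a^\varepsilon,\wec c')$
  and $\pi p$ is independent of all variables in $\wec x_i$.
  Consequently, every $k$-separated algebra is $k$-supernilpotent.
\end{lm}

\begin{proof}
  Choose $\pi$ by Definition~\ref{separated}. Then $\pi p$ depends on a
  variable in $\wec y$, and therefore on at most $k-1$ variables outside
  $\wec y$. One of the $k$ blocks $\wec x_i$ contains none of these.

  Changing $\varepsilon_i$ changes neither
  $\pi p(\wec a^\varepsilon,\wec c)$ nor
  $\pi p(\wec a^\varepsilon,\wec c')$. Hence a failure of (\ref{edge}) at
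  one vertex produces a failure at a second vertex.
\end{proof}

To prove right nilpotence we need a central series. A {\bf $j$-cube} of
$\m A$ is a function $\gamma\colon\{0,1\}^j\to A$ of the form
$\gamma(\varepsilon)=g(\wec a^\varepsilon)$, where
$g(\wec x_1,\ldots,\wec x_j)$ is a polynomial. Let $\Z[A]$ be the free
abelian group on the set $A$, and let $I_j$ be its subgroup generated by
the alternating sums
\[
\partial\gamma=\sum_{\varepsilon\in\{0,1\}^j}
(-1)^{\varepsilon_1+\cdots+\varepsilon_j}\,\gamma(\varepsilon)
\]
of all $j$-cubes. Define
\[
D_j=\{(a,b)\in A^2\mid a-b\in I_j\}.
\]

\begin{lm}\label{series}
  If $\m A$ is any algebra, then $D_1=1$, each $D_j$ is a congruence, and
  \[
  (1]^j\leq D_j\quad\textrm{and}\quad[1)^j\leq D_j
  \qquad\textrm{for all $j\geq1$}.
  \]
\end{lm}

\begin{proof}
  Every pair of elements forms a $1$-cube, so $D_1=1$. Each $D_j$ is an
  equivalence relation because $I_j$ is a subgroup. A unary polynomial
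  maps $j$-cubes to $j$-cubes, so its linear extension to $\Z[A]$
  preserves $I_j$. Thus $D_j$ is a congruence.

  We claim that if $p(\wec x,\wec y)$ is a polynomial,
  $\wec a\mathrel{D_j}\wec b$, and $\wec c,\wec c'$ are arbitrary, then
  \begin{equation}\label{square}
    p(\wec a,\wec c)-p(\wec a,\wec c')-p(\wec b,\wec c)+p(\wec b,\wec c')
    \in I_{j+1}.
  \end{equation}
  By passing from $\wec a$ to $\wec b$ one entry at a time and adding
  the results, we may assume that $\wec a=a$ and $\wec b=b$ are single
  elements. Let $L$ be the endomorphism of $\Z[A]$ defined by
  $L(s)=p(s,\wec c)-p(s,\wec c')$ for $s\in A$. If $\gamma$ is a
  $j$-cube, then $L(\partial\gamma)$ is the alternating sum of the
  $(j+1)$-cube with opposite faces $p(\gamma(\varepsilon),\wec c)$ and
  $p(\gamma(\varepsilon),\wec c')$. Therefore $L(I_j)\subseteq I_{j+1}$.
  The element displayed in (\ref{square}) is $L(a-b)$, which proves the
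  claim.

  The four terms in (\ref{square}) can be paired in two ways. One
  pairing gives $C(D_j,1;D_{j+1})$ and the other gives
  $C(1,D_j;D_{j+1})$. The inequalities follow by induction on $j$.
\end{proof}

If every polynomial of $\m A$ depends on at most $k$ variables, then
every $(k+1)$-cube is independent of one of its coordinates. In that
case $I_{k+1}=0$, so Lemma~\ref{series} already shows that $\m A$ is left
and right nilpotent of class at most $k$, whether or not $\m A$ is finite.

In a $k$-separated algebra we can only flatten one cube at a time, and
the polynomial that does so may identify elements which we need to keep
apart. The next proof deals with this by a maximal choice.

\begin{lm}\label{right}
  If $\m A$ is $k$-separated, then $C(D_k,1;0)$ holds.
\end{lm}

\begin{proof}
  Suppose that it fails. By changing the entries of the first argument
  one at a time, we find a polynomial $p(x,\wec y)$, a pair
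  $(a,b)\in D_k$, and tuples $\wec c,\wec c'$ such that
  \[
  p(a,\wec c)=p(a,\wec c')\quad\textrm{and}\quad
  p(b,\wec c)\neq p(b,\wec c').
  \]
  Write $a-b=\sum_{t=1}^N\pm\partial\gamma_t$, where the $\gamma_t$ are
  $k$-cubes. Let $X$ be the finite set consisting of $a$, $b$, and all
  values of these cubes. For each unary polynomial $\pi$ put
  \[
  E_\pi(s)=\bigl(\pi p(s,\wec c),\,\pi p(s,\wec c')\bigr),
  \qquad
  F_\pi=\{s\in X\mid E_\pi(s)=E_\pi(b)\}.
  \]
  Call $\pi$ \emph{admissible} if the two entries of $E_\pi(b)$ are
  distinct. The identity is admissible. Since $X$ is finite, we may
  choose an admissible $\pi$ for which $F=F_\pi$ has the largest possible
  size. We have $b\in F$. We also have $a\notin F$, since the entries of
  $E_\pi(a)$ are equal.

  We claim that, for each $\gamma\in\{\gamma_1,\ldots,\gamma_N\}$, there
  is an $i$ such that the set $\gamma^{-1}(F)\subseteq\{0,1\}^k$ is
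  invariant under changing the $i$-th coordinate. This is clear if the
  set is empty, so assume that $\gamma(\varepsilon)\in F$. Write
  $\gamma(\eta)=g(\wec a^\eta)$ for $\eta\in\{0,1\}^k$, and let
  \[
  q(\wec x_1,\ldots,\wec x_k,\wec y)
  =\pi p\bigl(g(\wec x_1,\ldots,\wec x_k),\wec y\bigr).
  \]
  The pair
  $\bigl(q(\wec a^\varepsilon,\wec c),q(\wec a^\varepsilon,\wec c')\bigr)$
  equals $E_\pi(b)$, so its entries are distinct. Lemma~\ref{block}
  supplies a unary polynomial $\pi'$ which keeps these entries distinct
  and makes $\pi'q$ independent of some block $\wec x_i$. In particular,
  $\pi'\pi$ is admissible. Since $F_{\pi'\pi}\supseteq F_\pi$, the choice
  of $\pi$ forces $F_{\pi'\pi}=F$. But
  \[
  E_{\pi'\pi}(\gamma(\eta))
  =\bigl(\pi'q(\wec a^\eta,\wec c),\,\pi'q(\wec a^\eta,\wec c')\bigr)
  \]
  does not depend on $\eta_i$. Hence whether $\gamma(\eta)$ belongs to
  $F$ does not depend on $\eta_i$, as claimed.

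  Let $\chi\colon\Z[A]\to\Z$ be the homomorphism which sends the elements
  of $F$ to $1$ and all other elements of $A$ to $0$. By the claim, the
  terms of each $\chi(\partial\gamma_t)$ cancel in pairs. Thus
  $\chi(a-b)=0$. This is impossible, since $\chi(a)=0$ and $\chi(b)=1$.
\end{proof}

We turn to the variety.

\begin{df}\label{variety}
  Let $\V$ be the variety with one binary operation $\cdot$ and three
  unary operations $e_0,e_1,r$ that is defined by the following
  identities, where $i,j\in\{0,1\}$.
  \[
  \begin{array}{ll@{\qquad\quad}ll}
    \textrm{(V1)}& e_i(e_j(x))=e_i(x),&
    \textrm{(V2)}& e_1(x\cdot y)=x\cdot y,\\[2pt]
    \textrm{(V3)}& r(e_i(x))=r(x),&
    \textrm{(V4)}& r(x\cdot y)=e_0(y),\\[2pt]
    \textrm{(V5)}& e_i(x)\cdot z=x\cdot z,&
    \textrm{(V6)}& (x\cdot y)\cdot z=x\cdot z.
  \end{array}
  \]
  We write $x\circ_i y$ for $e_i(x\cdot y)$.
\end{df}

Call a polynomial {\bf short} if it depends on at most one variable.

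\begin{lm}\label{normal}
  If
  \begin{itemize}
  \item $\m B\in\V$, and
  \item $p$ is a polynomial of $\m B$,
  \end{itemize}
  then there are $d\geq0$, short polynomials $u_1,\ldots,u_{d+1}$, and
  $i_1,\ldots,i_d\in\{0,1\}$ such that
  \begin{equation}\label{form}
    p=u_1\circ_{i_1}\bigl(u_2\circ_{i_2}(\cdots(u_d\circ_{i_d}u_{d+1})\cdots)\bigr).
  \end{equation}
\end{lm}

\begin{proof}
  Variables and constants are short, so it suffices to show that the
  polynomials of the form (\ref{form}) are closed under the basic
  operations. The unary operations take short polynomials to short
  polynomials. If $u$ is short and $q$ has the form (\ref{form}), then
  \[
  e_j(u\circ_i q)=u\circ_j q
  \qquad\textrm{and}\qquad
  r(u\circ_i q)=e_0(q),
  \]
  by (V1) and by (V3), (V4), respectively. The first equation gives
  closure under $e_0$ and $e_1$. The second then gives closure under $r$.
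  Finally, if $q'$ also has the form (\ref{form}), then (V5), (V6), and
  (V2) give
  \[
  (u\circ_i q)\cdot q'=u\cdot q'=u\circ_1 q'.
  \]
  This covers both possibilities for the left factor of a product.
\end{proof}

\begin{lm}\label{two}
  If $\m B\in\V$, then $\m B$ is $2$-separated.
\end{lm}

\begin{proof}
  Assume that $p(\wec a)\neq p(\wec b)$, and write $p$ in the form
  (\ref{form}). We use induction on $d$. If $d\leq1$, then $p$ depends on
  at most two variables, and we take $\pi$ to be the identity.

  If $d\geq2$, write $p=u\circ_i q$ and $q=u'\circ_j q'$, with $u$ and
  $u'$ short. By (V1), (V3), and (V4),
  \[
  e_j(r(p))=e_j(e_0(q))=e_j(q)=q.
  \]

  Suppose first that $q(\wec a)\neq q(\wec b)$. The induction hypothesis
  gives a unary polynomial $\pi'$ suitable for $q$. Then
  $\pi(x)=\pi'(e_j(r(x)))$ is suitable for $p$, because $\pi p=\pi'q$.

  Suppose instead that $q(\wec a)=q(\wec b)=c$, and put
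  $\pi(x)=x\circ_i c$. By (V5) and (V6) we have $\pi p=u\circ_i c$, which
  is short. Its values at $\wec a$ and $\wec b$ are $p(\wec a)$ and
  $p(\wec b)$, and these are distinct.
\end{proof}

Next we describe a member of $\V$. Let $\Sigma=\{0,1\}^2$, and write its
elements as $\langle h,m\rangle$. A {\bf stack} is an infinite sequence
$s=s_1s_2\cdots$ of elements of $\Sigma$. Let $\m A_\infty$ be the algebra
whose elements are the pairs $(\ell,s)$ consisting of a {\bf label}
$\ell\in\{0,1\}$ and a stack $s$. For $x=(\ell,s)$, define the bits
$h(x)$ and $m(x)$ by $s_1=\langle h(x),m(x)\rangle$. For any $x$, and for
$y=(\ell,s)$, set
\begin{equation}\label{ops}
  \begin{gathered}
    e_0(y)=(0,s),\qquad e_1(y)=(m(y),s),\qquad r(y)=(0,\,s_2s_3\cdots),\\
    x\cdot y=\bigl(h(x)\ell,\ \langle h(x),\,h(x)\ell\rangle\, s\bigr).
  \end{gathered}
\end{equation}
Here $h(x)\ell$ is the product of two bits, and
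$\langle h,m\rangle\, s$ is the stack obtained by placing
$\langle h,m\rangle$ in front of $s$.

The label of $y$ is lost in $x\cdot y$ exactly when $h(x)=0$. This loss
is what generates commutators. On the other hand, the label of a product
is copied into its stack, so a second multiplication loses nothing
further. The next proof shows that transitivity of congruences
nevertheless allows the loss to be repeated.

\begin{lm}\label{left}
  The algebra $\m A_\infty$ belongs to $\V$. If
  \begin{itemize}
  \item $\beta$ is a congruence of $\m A_\infty$,
  \item $s$ is a stack such that $(0,s)\mathrel{\beta}(1,s)$, and
  \item $s'=\langle1,1\rangle\, s$,
  \end{itemize}
  then $(0,s')\equiv(1,s')\pmod{[1,\beta]}$.
\end{lm}

\begin{proof}
  The operations $e_0$ and $e_1$ preserve the stack, and the values of
  $e_0$, $e_1$, $r$, and $h$ depend only on the stack. This gives (V1)
  and (V3). It also gives (V5), since $x\cdot z$ depends on $x$ only
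  through $h(x)$. The label of $x\cdot y$ equals $m(x\cdot y)$, which
  gives (V2). Deleting the first entry of the stack of $x\cdot y$ leaves
  the stack of $y$, which gives (V4). Finally, $h(x\cdot y)=h(x)$ gives
  (V6).

  Let $\delta=[1,\beta]$, and choose $x_0,x_1$ with $h(x_0)=0$ and
  $h(x_1)=1$. We have
  \[
  x_0\cdot(0,s)=(0,\langle0,0\rangle\, s)=x_0\cdot(1,s).
  \]
  Since $C(1,\beta;\delta)$ holds, the elements
  \[
  u=x_1\cdot(0,s)=(0,\langle1,0\rangle\, s)
  \qquad\textrm{and}\qquad
  v=x_1\cdot(1,s)=(1,s')
  \]
  are $\delta$-related. Now $e_0(u)=u$ and $e_0(v)=(0,s')$, so
  \[
  (0,s')=e_0(v)\;\delta\;e_0(u)=u\;\delta\;v=(1,s').\qedhere
  \]
\end{proof}

To obtain finite algebras we use finite stacks, with one sort for each
height. Fix $n\geq2$, and let $C_j=\{0,1\}\times\Sigma^j$ for
$1\leq j\leq n$. The formulas (\ref{ops}) define operations
\[
e_0,e_1\colon C_j\to C_j,\qquad
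r\colon C_{j+1}\to C_j,\qquad
\cdot\;\colon C_i\times C_j\to C_{j+1},
\]
one for each choice of subscripts for which all the sets named exist. By
the computation in Lemma~\ref{left}, this many-sorted algebra satisfies
every well-sorted instance of (V1)--(V6).

There is a standard way to turn a many-sorted algebra with nonempty
sorts $B_1,\ldots,B_n$ into an ordinary algebra (see, for example,
\cite{mayr-szendrei}). We will call the result its {\bf product algebra}.
The universe is $B_1\times\cdots\times B_n$. One basic operation is
\[
\Delta(x^1,\ldots,x^n)=(x^1_1,\ldots,x^n_n).
\]
For each sorted operation $g\colon B_i\times B_j\to B_l$ there is also a
basic operation $\widehat g(x,y,z)$, whose value is $z$ with its $l$-th
coordinate replaced by $g(x_i,y_j)$. Unary sorted operations are treated
in the same way. Let $\m A_n$ be the product algebra of
$(C_1,\ldots,C_n)$.

\begin{lm}\label{finite}
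  If $n\geq2$, then
  \begin{enumerate}
  \item every algebra in the variety generated by $\m A_n$ is
    $2$-separated, and
  \item $(1]^n\neq0$ in $\m A_n$.
  \end{enumerate}
\end{lm}

\begin{proof}
  Consider the class of isomorphic copies of product algebras of
  many-sorted algebras that satisfy the well-sorted instances of
  (V1)--(V6). It contains $\m A_n$ and is closed under products.
  Compatibility with $\Delta$ forces each nonempty subuniverse of a
  product algebra to be a product of subsets of the sorts, and each
  congruence to be a product of equivalence relations on the sorts.
  Compatibility with the operations $\widehat g$ says that these form a
  many-sorted subuniverse or congruence, respectively. So the class is
  also closed under subalgebras and homomorphic images, and it contains
  the variety generated by $\m A_n$.

  Let $\m B$ be a product algebra in this class, and let $p$ be a
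  polynomial of $\m B$ with $p(\wec a)\neq p(\wec b)$. Choose a coordinate
  $l$ in which the two values differ. The $l$-th coordinate $p_l$ of $p$
  is a many-sorted polynomial in the coordinates of the variables of $p$.

  The proofs of Lemmas~\ref{normal} and~\ref{two} apply to many-sorted
  polynomials. Indeed, the left factor of a product may have any sort,
  and each right factor used in those proofs has the sort of a right
  factor already present, so every expression used is well sorted. We
  obtain a unary sorted polynomial $\pi\colon B_l\to B_{l'}$ that keeps
  the two values of $p_l$ distinct, and such that $\pi p_l$ depends on at
  most two coordinates of the variables.

  Using the operations $\widehat g$, followed by $\Delta$, we can form a
  unary polynomial $\widehat\pi(x)$ of $\m B$ whose $l'$-th coordinate is
  $\pi(x_l)$ and whose other coordinates are constant. Then
  $\widehat\pi p$ depends on at most two variables, and
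  $\widehat\pi p(\wec a)\neq\widehat\pi p(\wec b)$. This proves (1).

  For (2), fix $z\in A_n$, and let $s^{(j)}$ be the stack consisting of
  $j$ copies of $\langle1,1\rangle$. Let $\lambda_j$ be the pair of
  elements obtained from $z$ by replacing its $j$-th coordinate with
  $(0,s^{(j)})$ and with $(1,s^{(j)})$. Suppose that $j<n$ and that
  $\lambda_j$ belongs to a congruence $\beta$. Repeat the second
  paragraph of the proof of Lemma~\ref{left} with two substitutions. In
  place of $x\cdot y$, use the polynomial $\widehat g(x,y,z)$, where $g$ is
  the product $C_1\times C_j\to C_{j+1}$. In place of $e_0(y)$, use
  $\widehat{e_0}(y,z)$, with $e_0$ acting on $C_{j+1}$. All values of
  these polynomials agree with $z$ outside coordinate $j+1$, and in that
  coordinate the computation is unchanged. We conclude that
  $\lambda_{j+1}\in[1,\beta]$.

  Since $\lambda_1\in(1]^1$, induction gives $\lambda_n\in(1]^n$. The
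  entries of $\lambda_n$ are distinct, so $(1]^n\neq0$.
\end{proof}

\begin{thm}\label{main}
  The following statements hold.
  \begin{enumerate}
  \item[(1)]
    Every $k$-separated algebra is $k$-supernilpotent and right nilpotent
    of class at most $k$.
  \item[(2)]
    Every member of the finitely based variety $\V$ is
    $2$-supernilpotent and right nilpotent of class at most $2$. Its
    member $\m A_\infty$ has a congruence $\beta$ with
    $[1,\beta]=\beta\neq0$, and so is not left nilpotent.
  \item[(3)]
    For every $n\geq2$, every member of the variety generated by the
    finite algebra $\m A_n$ is $2$-supernilpotent and right nilpotent of
    class at most $2$, but $\m A_n$ is not left nilpotent of any class
    less than $n$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The first assertion of (1) is in Lemma~\ref{block}. For the second,
  Lemmas~\ref{series} and~\ref{right} give
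  \[
  [1)^{k+1}=[[1)^k,1]\leq[D_k,1]=0.
  \]

  The first sentence of (2) follows from (1) and Lemma~\ref{two}. Let $s$
  be the stack all of whose entries are $\langle1,1\rangle$, and let
  $\beta$ be the congruence of $\m A_\infty$ generated by the pair
  $\bigl((0,s),(1,s)\bigr)$. Since $\langle1,1\rangle\,s=s$,
  Lemma~\ref{left} shows that this pair lies in $[1,\beta]$. Hence
  $[1,\beta]=\beta\neq0$. By monotonicity and induction,
  $\beta\leq(1]^j$ for every $j$.

  Statement (3) follows from (1) and Lemma~\ref{finite}.
\end{proof}

\end{document}
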